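\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{prop}{Proposition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of Moreira's theorem on the minima of\\
dynamical Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Moreira proved that, for a horseshoe on a surface and a typical smooth
function, the dynamical Markov and Lagrange spectra have a common minimum, which
is isolated and comes from a periodic orbit. We give a short proof built on the
Anosov closing lemma. It also shows that the conclusion holds for almost every
member of a two-parameter family of perturbations of any smooth function.
\end{abstract}

\section{Introduction}

The classical Lagrange and Markov spectra measure how well irrational numbers
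are approximated by rationals, and how small indefinite binary quadratic forms
become at integer points (see \cite{CF}). Continued fractions describe both in
terms of the shift $\sigma$ on two-sided sequences of positive integers. If
$$F(\underline a)=[a_0;a_1,a_2,\dots]+[0;a_{-1},a_{-2},\dots],$$
then the Lagrange spectrum consists of the finite values of
$\limsup_{n\to+\infty}F(\sigma^n\underline a)$, and the Markov spectrum of the
finite values of $\sup_{n\in\Z}F(\sigma^n\underline a)$. Each begins with the
isolated point $\sqrt5$, which comes from the constant sequence of ones.

Now let $\varphi$ be a diffeomorphism of a surface $S$. Let $\Lambda$ be a
\emph{horseshoe} of $\varphi$, that is, an invariant Cantor set which is
transitive, locally maximal and hyperbolic of saddle type. Following \cite{MR},
a continuous function $f\colon S\to\re$ has \emph{dynamical Lagrange and Markov
spectra}
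$$L(f,\Lambda)=\Big\{\limsup_{n\to+\infty}f(\varphi^n x):x\in\Lambda\Big\},\qquad
M(f,\Lambda)=\Big\{\sup_{n\in\Z}f(\varphi^n x):x\in\Lambda\Big\}.$$
In answer to a question of Yoccoz, Moreira \cite{Mo} showed that these spectra
typically begin as the classical ones do. The purpose of this note is to give a
simpler proof of his result.

\medskip
\noindent{\bf Main Theorem} (Moreira). \emph{Let $\Lambda$ be a horseshoe of a
$C^2$ surface diffeomorphism $\varphi$. There is a $C^0$-open and
$C^\infty$-dense set $H\subset C^\infty(S,\re)$ such that every $f\in H$ satisfies
$$\min L(f,\Lambda)=\min M(f,\Lambda)=f(p)$$
for some periodic point $p\in\Lambda$, and this value is isolated in both spectra.}

\medskip
\noindent{\bf Remark.} We obtain more than density. For every smooth $f$, the
perturbation $f_a$ defined in \eqref{family} lies in $H$ for Lebesgue almost
every $a\in\re^2$.

\medskip
We keep the outline of \cite{Mo}. The orbits of least Markov value form a set of
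dimension zero. After a perturbation, $f$ is injective on this set with an almost
Lipschitz inverse, so it attains its maximum there at a single point $p$. Closing
up returns near $p$ then leads to periodicity and isolation.

The two hard parts of that outline are done differently here. First, \cite{Mo}
obtains dimension zero from the proof of the continuity theorem of Cerqueira,
Matheus and Moreira \cite{CMM}. We replace this by a direct ergodic argument,
Proposition~\ref{entropy}. Second, the periodicity proof in \cite{Mo} needs a
case analysis of record returns and a bound on repeated blocks, and the isolation
proof needs a similar block argument. We replace these by two computations in
local coordinates at $p$. The main one shows that, if $p$ were not periodic, a
fixed linear function would decrease at every return to a suitable small ball
around $p$. This is incompatible with recurrence.

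Several other ingredients are borrowed. The use of neighbours on both sides in
Proposition~\ref{entropy} adapts the ``good positions'' of \cite{CMM}, and closing
a return to a set with uniform estimates is a device of Katok \cite{Ka}.
Proposition~\ref{perturb} is a version of \cite[Proposition 1]{Mo}, proved by
the methods of \cite[Proposition 2.7]{CMM} and of Hunt and Kaloshin \cite{HK}.
Proposition~\ref{open} corresponds to \cite[Proposition 3]{Mo}, and the Claim in
the last proof is a case of the periodicity argument of Fine and Wilf \cite{FW}.
We prove all of these, and quote only textbook hyperbolic dynamics and ergodic
theory. For Birkhoff averages, a similar reduction to countably many sets of
small entropy is used by Hao, Koval and Li \cite{HKL}.

\section{Preliminaries from dynamical systems}

Being a Cantor set, $\Lambda$ is covered by finitely many disjoint coordinate
neighbourhoods. Placing them side by side, we identify a neighbourhood $U$ of
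$\Lambda$ with an open subset of the Euclidean plane. Any map that is $C^1$ near
$\Lambda$ is Lipschitz on $\Lambda$. Fix a smooth function $\chi$ with compact
support in $U$ and equal to $1$ near $\Lambda$, and put
\begin{equation}\label{family}
f_a(x)=f(x)+\chi(x)\langle a,x\rangle,\qquad a\in\re^2.
\end{equation}

Fix a Markov partition of $\Lambda$ into small open and closed pieces. The
\emph{itinerary} of $x\in\Lambda$ is the sequence $(x_k)_{k\in\Z}$ of pieces
containing the points $\varphi^kx$. The \emph{cylinder of order $n$} around $x$ is
$$C_n(x)=\{y\in\Lambda: y_k=x_k\text{ for }|k|\le n\}.$$
The \emph{words} of an invariant set are the finite blocks of the itineraries of
its points. If the set is compact, its topological entropy is the exponential
growth rate of the number of its words of length $m$.

There are constants $C>1$ and $0<\theta<\lambda<1$ for which the following
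standard facts hold (see \cite[\S\S6.4, 19.1]{KH} and \cite[Chapter 4]{PT}).

\begin{itemize}
\item[(H1)] If $y\in C_n(x)$, then $|x-y|$ and the angles $\angle(E^s_x,E^s_y)$,
$\angle(E^u_x,E^u_y)$ are at most $C\lambda^n$. If $y\in\Lambda\setminus C_n(x)$,
then $|x-y|\ge\theta^n/C$.
\item[(H2)] The local stable and unstable manifolds are $C^1$ arcs, which depend
continuously on the point in the $C^1$ topology. If $y_k=x_k$ for all $k\le0$
(respectively $k\ge 0$), then $y$ is on the local unstable (respectively stable)
arc of $x$.
\item[(H3)] (Anosov closing lemma.) If $x\in\Lambda$, $m\ge1$ and
$D=|\varphi^mx-x|\le1/C$, there is $q\in\Lambda$ with $\varphi^mq=q$ and
$$|\varphi^kx-\varphi^kq|\le CD\lambda^{\min(k,m-k)}\qquad(0\le k\le m).$$
\item[(H4)] $\Lambda$ has zero area; indeed its Hausdorff dimension is less than $2$.
\end{itemize}
Once and for all, choose $\beta\in(1,2)$ and then $\varepsilon>0$ such that
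\begin{equation}\label{constants}
\theta^{3(\beta-1)}>\lambda,\qquad e^{2\varepsilon}\lambda^{1-1/\beta}<1.
\end{equation}

For a continuous function $f$, the sets
$$\Lambda_\tau(f)=\{x\in\Lambda:f(\varphi^nx)\le\tau\text{ for all }n\in\Z\}$$
are compact, invariant and nested. Hence there is a least $\tau$ for which
$\Lambda_\tau(f)$ is nonempty, and it equals $t(f):=\min M(f,\Lambda)$. We write
$X_f=\Lambda_{t(f)}(f)$. Two observations will be used repeatedly.

\begin{itemize}
\item[(M1)] Every nonempty compact invariant subset of $\Lambda$, and in
particular every periodic orbit, contains a point where $f\ge t(f)$.
\item[(M2)] Given $m$, there is $\eta>0$ such that $Y=\Lambda_{t(f)+\eta}(f)$ has
the same words of length $m$ as $X_f$. Moreover, $X_g\subset Y$ whenever
$|g-f|\le\eta/2$ on $\Lambda$.
\end{itemize}
The first is immediate from the definition of $t(f)$. For the second, the points
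$x$ for which $(x_1,\dots,x_m)$ is a word of $X_f$ form an open neighbourhood of
$X_f$ in $\Lambda$. By compactness it contains $\Lambda_{t(f)+\eta}(f)$ for small
$\eta$. Finally, on $X_g$ we have $f\le t(g)+\eta/2\le t(f)+\eta$.

\section{Proofs}

\begin{prop}\label{entropy}
If a smooth function $f$ has no critical point on $\Lambda$, then $X_f$ has zero
topological entropy.
\end{prop}

\begin{proof}
Write $X=X_f$ and $t=t(f)$. Suppose the entropy is positive. By the variational
principle, $X$ carries an ergodic probability $\mu$ with entropy $h_\mu>0$. We
shall see that typical orbits stay far enough below the level $t$ to be closed
up below it.

Measure arcs in an adapted metric, and let $W^s_\rho(x)$ and $W^u_\rho(x)$ be the
closed stable and unstable arcs of radius $\rho$ about $x$. Since $df_x$ cannot
vanish on both $E^s_x$ and $E^u_x$, there are small $\rho,c>0$ such that, for
every $x\in\Lambda$, the derivative of $f$ has modulus at least $c$ along the
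whole of one of these two arcs. For $x\in X$, let $r^u(x)$ be the largest $r\ge0$
such that each of the two halves of $W^u_\rho(x)$ contains a point of $X$ at arc
distance at least $r$ from $x$. Define $r^s(x)$ in the same way. Both functions
are upper semicontinuous. Because $f\le t$ on $X$, moving from $x$ in the
direction in which $f$ increases gives
\begin{equation}\label{margin}
t-f(x)\ge c\min(r^s(x),r^u(x)).
\end{equation}
The map $\varphi^{-1}$ shortens local unstable arcs, and $\varphi$ shortens local
stable arcs, by a bounded factor. So, for some $b\in(0,1)$,
\begin{equation}\label{slow}
r^u(\varphi^{-1}x)\ge b\,r^u(x),\qquad r^s(\varphi x)\ge b\,r^s(x).
\end{equation}

Next we check that $r^u>0$ almost everywhere. Let $\mu_x$ be the conditional
measure of $\mu$ given the past $(x_k)_{k\le0}$. By (H2) it is carried by the
intersection of $X$ with an unstable arc. The information function
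$I(x)=-\log\mu_x\{y:y_1=x_1\}$ has integral $h_\mu$, as the partition is
generating (see \cite[Chapter 4]{Wa}). By the chain rule and Birkhoff's theorem,
$$\mu_x\{y:y_1=x_1,\dots,y_n=x_n\}
=\exp\Big(-\sum_{k=0}^{n-1}I(\varphi^kx)\Big)\longrightarrow0$$
for almost every $x$. Thus almost every $\mu_x$ has no atoms. All but countably
many points of a closed subset of an arc are accumulated by that set from both
sides, so $r^u>0$ almost everywhere. Reversing time gives the same for $r^s$.

Choose $r>0$ so that $G=\{\min(r^s,r^u)\ge r\}$ has positive measure. For almost
every $x$, the visits of the orbit of $x$ to $G$ have a positive density in each
time direction. Hence every $k\in\Z$ lies between two visiting times
$k_-\le k\le k_+$ with $k_+-k_-=o(|k|)$ as $|k|\to\infty$. By \eqref{margin} and
\eqref{slow}, $t-f(\varphi^kx)\ge cr\,b^{k_+-k_-}$, which is positive and decays
subexponentially at worst. Consequently, for some $\kappa>0$ the set
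$$B=\{x\in X: t-f(\varphi^kx)\ge\kappa\lambda^{|k|}\text{ for all }k\in\Z\}$$
has positive measure. Poincar\'e recurrence provides $x$ and $m\ge1$ with
$x,\varphi^mx\in B$ and $D=|\varphi^mx-x|$ as small as we wish. If $K$ is the
Lipschitz constant of $f$ on $\Lambda$, the periodic point $q$ given by (H3)
satisfies
$$f(\varphi^kq)\le t-(\kappa-KCD)\lambda^{\min(k,m-k)}<t\qquad(0\le k\le m).$$
This contradicts (M1).
\end{proof}

\begin{prop}\label{perturb}
Let $f$ be smooth, and let $Y\subset\Lambda$ meet $O(e^{\varepsilon n})$ cylinders
of order $n$. For almost every $a\in\re^2$, the function $g=f_a$ has the
following properties.
\begin{itemize}
\item[\rm(A)] For every $x\in Y$, the derivative $dg_x$ vanishes neither on
$E^s_x$ nor on $E^u_x$.
\item[\rm(B)] For some $c>0$, we have $|g(x)-g(y)|\ge c|x-y|^\beta$ for all $x,y\in Y$.
\end{itemize}
\end{prop}

\begin{proof}
We may restrict $a$ to a fixed disc. Then $f_a$ and $\nabla f_a$ are uniformly
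Lipschitz on $\Lambda$, and a strip of width $s$ cuts out a set of parameters of
area $O(s)$. Choose one point of $Y$ in each cylinder of order $n$ that meets
$Y$, and call these points representatives.

If (A) fails at $x$, let $x'\in C_n(x)$ be its representative. By (H1),
$\langle\nabla f(x')+a,e\rangle=O(\lambda^n)$, where $e$ is a unit stable or
unstable vector at $x'$. So the parameters violating (A) are covered by
$O(e^{\varepsilon n})$ strips of width $O(\lambda^n)$. Their total area tends to
$0$ by \eqref{constants}.

Call $a$ \emph{$n$-bad} if there are $x,y\in Y$ with $|x-y|\ge\lambda^{n/\beta}$
and $|f_a(x)-f_a(y)|\le\lambda^n$. For large $n$, the representatives of such
points satisfy
$$|x'-y'|\ge\tfrac12\lambda^{n/\beta},\qquad
f(x')-f(y')+\langle a,x'-y'\rangle=O(\lambda^n).$$
So the $n$-bad parameters are covered by $O(e^{2\varepsilon n})$ strips of width
$O(\lambda^{n(1-1/\beta)})$. By \eqref{constants} and the Borel--Cantelli lemma,
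for almost every $a$ there is $n_0$ such that $a$ is not $n$-bad for any
$n\ge n_0$. Given distinct $x,y\in Y$, take the least $n\ge n_0$ with
$\lambda^{n/\beta}\le|x-y|$. Then $|f_a(x)-f_a(y)|>\lambda^n\ge c|x-y|^\beta$,
with $c>0$ independent of $x$ and $y$.
\end{proof}

We define
$$H=\{f\in C^\infty(S,\re): X_f\text{ is a single periodic orbit}\}.$$

\begin{prop}\label{open}
The set $H$ is $C^0$-open, and every $f\in H$ satisfies the conclusions of the
Main Theorem.
\end{prop}

\begin{proof}
Let $X_f$ be an orbit of period $P$, and apply (M2) with $m=P+1$. Each itinerary
in $Y$ is then $P$-periodic and repeats a word of $X_f$, so $Y=X_f$. It follows
that $X_g=X_f$ when $|g-f|\le\eta/2$, and that $t(f)$ is the only element of
$M(f,\Lambda)$ not exceeding $t(f)+\eta$.

The number $\limsup_{n\to+\infty} f(\varphi^nx)$ is the maximum of $f$ on the
compact invariant set $\omega(x)$, so it is also the supremum of $f$ along the
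orbit of a point where that maximum is attained. Thus
$L(f,\Lambda)\subset M(f,\Lambda)$. Finally, if $p$ maximizes $f$ on $X_f$, then
$t(f)=f(p)=\limsup_{n\to+\infty} f(\varphi^np)\in L(f,\Lambda)$.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
By Proposition~\ref{open}, it is enough to show that, for any smooth $f$, almost
every $f_a$ belongs to $H$.

The function $f_a$ has a critical point on $\Lambda$ only if
$a\in-\nabla f(\Lambda)$, which is a null set by (H4). Let $a_0$ lie outside this
set. By Proposition~\ref{entropy}, for some $m$ the set $X_{f_{a_0}}$ has at most
$e^{\varepsilon m/2}$ words of length $m$. By (M2), an invariant set $Y$ with the
same words of length $m$ contains $X_{f_a}$ for all $a$ near $a_0$. Cutting words
of length $2n+1$ into blocks of length $m$, we see that $Y$ meets
$O(e^{\varepsilon n})$ cylinders of order $n$. By Proposition~\ref{perturb},
$f_a$ satisfies (A) and (B) on $X_{f_a}$ for almost every $a$ near $a_0$.
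Countably many such neighbourhoods suffice, so this holds for almost every
$a\in\re^2$.

Changing notation, it remains to prove that \emph{if $f$ satisfies {\rm(A)} and
{\rm(B)} on $X=X_f$, then $X$ is a periodic orbit.} Put $t=t(f)$. By (M1) and
(B), exactly one point $p\in X$ has $f(p)=t$, and
\begin{equation}\label{holder}
t-f(z)\ge c|z-p|^\beta\qquad(z\in X).
\end{equation}
Applying (M1) to limit sets shows that every orbit in $X$ accumulates at $p$,
both in the future and in the past.

\medskip
\noindent{\it Step 1: $p$ is periodic.} Suppose that it is not.

\medskip
\noindent{\it Claim:} For infinitely many $n$, the word $(p_{-n},\dots,p_n)$ has
no period in $\{1,\dots,n\}$.

\medskip
Indeed, let this word have a period $k\le n$, and let $(p_{-n-1},\dots,p_{n+1})$
have a period $l\le n+1$. Then
$$p_{n+1}=p_{n+1-l}=p_{n+1-l-k}=p_{n+1-k},$$
and symmetrically $p_{-n-1}=p_{-n-1+k}$. So the longer word also has period $k$.
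If the Claim failed, induction would make the whole itinerary of $p$ periodic.

\medskip
From now on $n$ is a large integer as in the Claim. Two visits of an orbit to
$C_n(p)$ are then more than $n$ steps apart. Put
$$\delta=\theta^{3n},\qquad V=\{z\in X:|z-p|<\delta\}.$$
By (H1), $V\subset C_n(p)$.

Let $w$ be the linear function on $\re^2$ that equals $df_p$ on $E^u_p$ and
$-df_p$ on $E^s_p$. The successive visits of the forward orbit of $p$ to $V$
start at $p$ and accumulate at $p$, so $w$ cannot strictly decrease from every
visit to the next. Hence there are consecutive visits $x$ and $y=\varphi^mx$ with
\begin{equation}\label{wrong}
w(y-x)\ge0.
\end{equation}
Here $m>n$ and $0<D:=|y-x|<2\delta$. Let $q$ be the periodic point given by (H3).

Consider an intermediate time $0<k<m$, and put $j=\min(k,m-k)$. We compare the
margin $t-f(\varphi^kx)$, estimated by \eqref{holder}, with the error
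$|f(\varphi^kq)-f(\varphi^kx)|=O(\delta\lambda^j)$.
\begin{itemize}
\item If $j\le n$, then $\varphi^kx\notin C_n(p)$. The margin is at least
$c(\theta^n/C)^\beta$, and the error is $O(\theta^{3n})$.
\item If $j>n$, we use $\varphi^kx\notin V$. The margin is at least
$c\delta^\beta=c\,\delta\,\theta^{3(\beta-1)n}$, and the error is
$O(\delta\lambda^n)$.
\end{itemize}
Since $\beta<2$ and $\theta^{3(\beta-1)}>\lambda$, the margin exceeds the error
in both cases once $n$ is large. So $f(\varphi^kq)<t$ for $0<k<m$, and (M1) forces
\begin{equation}\label{above}
f(q)\ge t\ge\max(f(x),f(y)).
\end{equation}

Now let $n\to\infty$, so that $x,y,q\to p$ and $m\to\infty$. By (H3), along a
subsequence the limits
$$e^s=\lim\frac{x-q}{D},\qquad e^u=\lim\frac{y-q}{D}$$
exist, and $|e^u-e^s|=1$. For each fixed $k\ge0$, dividing the estimate in (H3)
by $D$ and passing to the limit gives
$$|d(\varphi^k)_p\,e^s|\le C\lambda^k,\qquad
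|d(\varphi^{-k})_p\,e^u|\le C\lambda^k.$$
Therefore $e^s\in E^s_p$ and $e^u\in E^u_p$. In the same way, \eqref{above} gives
$df_p(e^s)\le0$ and $df_p(e^u)\le0$. The two vectors are not both zero, so by (A)
at least one of these inequalities is strict. Thus
$$\lim\frac{w(y-x)}{D}=w(e^u-e^s)=df_p(e^u)+df_p(e^s)<0,$$
which contradicts \eqref{wrong}.

\medskip
\noindent{\it Step 2: $X$ is the orbit of $p$.}
Suppose that $z\in X$ is not on the periodic orbit of $p$. The orbit of $z$
accumulates at $p$ in both time directions, so we can apply (H3) to segments
through $z$ whose two ends tend to $p$. This gives periodic orbits $Q_n$ with
$$\operatorname{dist}(z,Q_n)\to0,\qquad
\max_{q\in Q_n}\operatorname{dist}(q,X)\to0.$$
For large $n$ the first property implies $p\notin Q_n$. By (M1) there are
$q_n\in Q_n$ with $f(q_n)\ge t$. All their limit points lie in $X$, so $q_n\to p$.

Take $C^1$ coordinates $(s,u)$ centred at $p$, with the local stable manifold of
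$p$ as $s$-axis and the local unstable manifold as $u$-axis. By (A), we can orient
the axes so that $\partial_sf>0$ and $\partial_uf>0$ on a square
$[-\rho,\rho]^2$. Since $q_n\ne p$ and $f(q_n)\ge f(p)$, one coordinate of $q_n$
is positive. Passing to a subsequence and reversing time if necessary, we may
assume that $u(q_n)>0$.

Let $P$ be the period of $p$. The map $\varphi^{2P}$ preserves both axes, so it
has the form
$$\varphi^{2P}(s,u)=\big(A(s,u)\,s,\;B(s,u)\,u\big)$$
with $A$ and $B$ continuous. Their values at the origin are the squares of the
eigenvalues of $d(\varphi^P)_p$. After reducing $\rho$, we therefore have $0<A<1$
and $B_0<B<B_1$ on the square, for some constants $B_1>B_0>1$. Iterate $q_n$ by
$\varphi^{2P}$ until its $u$-coordinate first reaches $\rho/B_1$ or more. This
produces a point of $Q_n$ with
$$|s|\le|s(q_n)|,\qquad \rho/B_1\le u\le\rho.$$
Any limit of these points belongs to $X$ and lies on the positive $u$-axis, where
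$f>t$. This is impossible, and the proof is complete. \qed

\end{document}
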